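# 4-point vertices from the 2PI and 4PI effective actions in the continuum: agreement at weak coupling and a tower of Bethe-Salpeter poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Bethe-Salpeter vertex $M$ of the 3-loop 2PI effective action with the vertex $V$ of the 4-loop 4PI effective action, for $\varphi^4$ theory in 2 and 3 dimensions, in the continuum and at infinite volume. For an explicit range of couplings we prove that both exist, and we bound their difference at all diagonal momenta. We then prove that this agreement is destroyed at finite coupling. The vertex $M$ has infinitely many poles, and the $n$-th occurs at a coupling between $e^{cn}$ and $e^{Cn}$ in mass units. At the first pole $M$ diverges at zero momentum, where $V$ can never exceed the bare coupling.

## I. Introduction

The $n$PI effective actions [1,2] resum infinite classes of diagrams and are meant for problems in which perturbation theory fails. It is therefore important to know how far in the coupling a truncation can be trusted. The 4-point function provides a test, because it can be calculated in two ways. The 2PI theory gives a vertex $M$ through the Bethe-Salpeter (BS) equation [3], and the 4PI theory gives a variational vertex $V$.

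Carrington, Fu, Mikula and Pickering [4] calculated both vertices in 2D and 3D, extending Ref. [5]. They used lattices of up to $16^2$ and $12^3$ points, and found good agreement in the "diagonal" configuration $(P,-P,Q,-Q)$ for couplings as large as $\lambda=5$. They concluded that the 2PI theory should be adequate when diagonal momenta dominate. Later work has studied the solutions of the 3-loop 2PI equations in four dimensions [6], and has found numerically that the 2PI loop expansion breaks down there at large coupling [7]. The exact BS kernel of the 2D lattice theory has recently been measured by Monte Carlo methods [8].

The closest analytic results concern melonic models, whose propagator obeys the same sunset equation. This equation has a scale invariant infrared solution $G^{-1}\propto|P|^{d/2}$, whose spectrum contains a complex dimension $d/2+i\alpha$ [9]. Benedetti showed that such a dimension makes a conformal solution an unstable stationary point of the 2PI action [10]. An instability of a massive bosonic model was found numerically in one dimension [11]. These papers suggest that $M$ may be singular at strong coupling. To our knowledge, its singularities have not previously been established, counted or located for the massive equations in 2D and 3D.

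In this paper we make the comparison analytically, without a lattice. We obtain three results.

1. For $\lambda\le4\pi/5$ in 2D and $\lambda\le8\pi/5$ in 3D both vertices exist, and their difference obeys an explicit $O(\lambda^3)$ bound at all diagonal momenta.
2. The 2PI propagator exists at every coupling, but the BS operator has of order $\ln\lambda$ negative eigenvalues. Consequently $M$ has an infinite tower of poles.
3. The first pole occurs when the dressed coupling, defined below, is between $1.41$ and $4.38$. There $M$ diverges at zero momentum, and no real 4PI solution can follow it.

Section II gives the equations, and section III develops the estimates we need. The three results are stated precisely and proved in section IV. Section V contains a summary.

## II. General Formalism

We work in Euclidean space with interaction $\lambda\varphi^4/4!$ and $d=2$ or $3$. As in Ref. [4] we set $\delta\lambda=\delta Z=0$, require the self-energy to vanish at zero momentum, and use units in which $m=1$. We reverse the overall sign of the vertices of Ref. [4], so that they equal $+\lambda$ at tree level.

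Capital arguments are momenta, $x$ and $y$ are positions, $r=|x|$, and $dQ=d^dq/(2\pi)^d$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

The free propagator is $G_0=1/(1+P^2)$, the 2PI propagator is $G$, and the 4PI propagator is $\mathcal G$. We define

$$B(K)=\int dQ\,G(Q)G(Q+K),\qquad \Sigma[G](P)=\frac{\lambda^2}{6}\int d^dx\,(1-\cos P\cdot x)\,G(x)^3 . \tag{1}$$

The free bubble is $B_0(K)\le b$, where $b=B_0(0)$ equals $1/4\pi$ in 2D and $1/8\pi$ in 3D. The bare and dressed dimensionless couplings are

$$g_0=\lambda b,\qquad g=\lambda B(0).$$

### A. 4PI effective action

The 4-loop equation of motion for the vertex is [4]

$$V=\lambda-\Phi(P_1,P_2;P_3,P_4)-\Phi(P_1,P_3;P_2,P_4)-\Phi(P_1,P_4;P_2,P_3), \tag{2}$$

$$\Phi(P_1,P_2;P_3,P_4)=\frac12\int dQ\,V(P_1,P_2,Q,-Q-K)\,\mathcal G(Q)\mathcal G(Q+K)\,V(P_3,P_4,-Q,Q+K), \tag{3}$$

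with $K=P_1+P_2$. The vertex is real, and is invariant under permutations of its legs and under reversal of all momenta. We write $V(P,Q)=V(P,-P,Q,-Q)$.

The self-energy is the sunset diagram with one bare and one full vertex. Substituting (2) into it and subtracting at zero momentum gives

$$\mathcal G^{-1}(P)=1+P^2+\Sigma[\mathcal G](P)+R(P)-R(0), \tag{4}$$

$$R(P)=\frac\lambda2\int dQ\,dK\,\Phi(P,Q;K,-P-Q-K)\,\mathcal G(Q)\mathcal G(K)\mathcal G(P+Q+K).$$

### B. 2PI Bethe-Salpeter equation

The 3-loop 2PI equations are [4]

$$G^{-1}(P)=1+P^2+\Sigma[G](P), \tag{5}$$

$$M=\Lambda-\tfrac12\,\Lambda\cdot M,\qquad \Lambda(P,Q)=\lambda-\frac{\lambda^2}{2}\big[B(P-Q)+B(P+Q)\big], \tag{6}$$

where $(X\cdot Y)(P,Q)=\int dK\,X(P,K)G(K)^2Y(K,Q)$.

On even square integrable functions we define the BS operator

$$H=1+\tfrac12G\Lambda G=1+\frac\lambda2|G\rangle\langle G|-\frac{\lambda^2}{2}T^\dagger T,\qquad T(x,y)=G(x)G(x-y). \tag{7}$$

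The second form holds because convolution with $B$ is multiplication by $G(x)^2$. The operator $T$ has Hilbert-Schmidt norm $B(0)$, so $H-1$ is compact. Let $\epsilon_1\le\epsilon_2\le\dots\le1$ be the min-max eigenvalues of $H$. Since $T$ is bilinear in $G$, they are continuous functions of $\lambda$ and of $G\in L^2$.

If $H$ is invertible, the solution of (6) is

$$GMG=2-2H^{-1}. \tag{8}$$

It follows that $\sup|M|\ge2|1-1/\epsilon_n|/B(0)$. If instead $He=0$ with $e\ne0$, then

$$\int dK\,e(K)G(K)\Lambda(K,Q)=-2e(Q)/G(Q). \tag{9}$$

In this case (6) has no bounded solution for any $Q$ with $e(Q)\ne0$. We therefore call a point $(\lambda,G)$ at which some $\epsilon_n$ vanishes a *pole* of $M$.

## III. Analytic Calculations in the Continuum

### A. Spectral representation and the continuation method

Let $\mathcal S$ be the set of propagators with a Källén-Lehmann representation,

$$G(P)=\int_{(0,\infty)}\frac{\rho(ds)}{P^2+s},\qquad\rho\ge0,\qquad G(P)\le G_0(P).$$

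By a solution of (5) we always mean a solution in $\mathcal S$. In position space $G(x)=\int\rho(ds)D_s(x)$, where $D_s$ is $K_0(\sqrt s\,r)/2\pi$ in 2D and $e^{-\sqrt s\,r}/4\pi r$ in 3D. Away from the origin, a nonzero $G(x)$ is therefore positive, decreasing and convex in $r$, and subharmonic.

We use two standard facts [12]. Stieltjes functions are closed under pointwise limits, and the reciprocal of a nonzero complete Bernstein function is a Stieltjes function. The first fact, together with Helly's selection theorem and $G_0\in L^2$, shows that the convex set $\mathcal S$ is compact in $L^2$.

The Fourier transform of $D_sD_{s'}$ is a positive multiple of

$$\int_0^1d\alpha\,\big[\alpha s+(1-\alpha)s'+\alpha(1-\alpha)P^2\big]^{d/2-2},$$

which is a Stieltjes function of $P^2$. Hence $G(x)^2$ and $G(x)^3$ are positive superpositions of the $D_s$. Write $G(x)^2=\int\nu(ds)\,sD_s(x)$, where $\nu$ has total mass $B(0)$. Then

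$$G(x)^2\le\kappa_dB(0)\,r^{-d},\qquad\kappa_d=\sup_r r^dD_1(r). \tag{10}$$

We have $\kappa_3=1/\pi e^2$. The inequality $K_0(z)\le\sqrt{\pi/2z}\,e^{-z}$ gives $\kappa_2<0.0818$.

We apply (10) to one of the three propagators in (1). In 2D we use $1-\cos u\le0.73|u|$ and the angular average $\langle|\cos\vartheta|\rangle=2/\pi$. In 3D we use $1-\cos u\le|u|^{3/2}/\sqrt2$ and $\langle|\cos\vartheta|^{3/2}\rangle=2/5$. The result is

$$0\le\Sigma[G](P)\le\beta_d\,\lambda^2B(0)^{3/2}|P|^{d/2},\qquad\beta_2=0.0222,\quad\beta_3=0.0098. \tag{11}$$

The same argument with the Cauchy-Schwarz inequality gives

$$|\Sigma[G]-\Sigma[G']|\le C\lambda^2|P|^{d/2}\|G-G'\|_2 .$$

Since $G^3$ is a positive superposition of the $D_s$, the function $\Sigma[G]$ is a positive superposition of the functions $P^2/(P^2+s)$. Thus $1+P^2+\Sigma[G]$ is a complete Bernstein function of $P^2$, and its reciprocal $F(\lambda,G)$ belongs to $\mathcal S$. By dominated convergence $F$ is continuous.

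We extend $F$ to all of $L^2$ by composing it with the nearest point projection onto $\mathcal S$. This gives a continuous map with compact range, which is constant at $\lambda=0$. The Leray-Schauder continuation theorem [13] states that the fixed points of such a map on $0\le\lambda\le L$ contain a connected set joining $\lambda=0$ to $\lambda=L$.

Therefore, **for every $L$ there is a compact connected set $\mathcal C_L$ of solutions $(\lambda,G)$ of (5) which contains $(0,G_0)$ and reaches $\lambda=L$.**

### B. The propagator at strong coupling

Let $G$ be any solution of (5) with $\lambda\ge2$. The explicit form of $D_s$ gives

$$-\partial_rD_s\le\frac{Cr^{-d-1}}{s+r^{-2}}.$$

Integrating against $\rho$ and using (5), we find $-\partial_rG(r)\le Cr^{-d-1}/\Sigma(P)$ at $|P|=1/r$. Restricting the integral in (1) to the ball of radius $r$ gives $\Sigma(P)\ge c\lambda^2r^dG(r)^3$. Together these imply

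$$-\partial_r\,G(r)^4\le C\lambda^{-2}r^{-2d-1}.$$

Integration from $r$ to infinity gives

$$G(x)\le C\lambda^{-1/2}r^{-d/2}. \tag{12}$$

The exponent is the known melonic one [9].

Substituting (12) into (1) gives $\Sigma(P)\le C\lambda^{1/2}|P|^{d/2}$. For a bound in the other direction we use

$$\int_{r<1/|P|}d^dx\,D_s(x)\ge\frac{c}{s+P^2}.$$

For $s\ge P^2$ this follows by restricting to $r<s^{-1/2}$, and for $s<P^2$ it follows from $D_s\ge D_{P^2}$. Combined with (12), it gives $G(P)\le C\lambda^{-1/2}|P|^{-d/2}$. We conclude that

$$c\le\lambda|P|^dG(P)^2\le C\qquad\text{for}\quad\lambda^{-1/d}\le|P|\le\lambda^{1/(4-d)}.$$

Because $G\le G_0$, momenta outside this window contribute at most $C$ to $g=\lambda\int dP\,G^2$. Hence

$$c\ln\lambda\le g\le C\ln\lambda. \tag{13}$$

### C. The spectrum of the ladder kernel

We continue with the same $G$, and compare $T$ with the operator

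$$T_0(x,y)=G(x)G(y)\,\Theta(|y|-|x|),$$

which can be diagonalized exactly. Introduce the variable

$$\tau(x)=\int_{|y|>|x|}d^dy\,G(y)^2,\qquad 0<\tau<B(0). \tag{14}$$

The operator $T_0$ annihilates functions with zero angular average. A radial function can be written $f=G(x)\phi(\tau(x))$, and then

$$\|f\|^2=\int_0^{B(0)}d\tau\,|\phi|^2,\qquad T_0f=G(x)\int_0^{\tau(x)}d\tau'\,\phi(\tau').$$

Thus $T_0$ is the Volterra integration operator on an interval of length $B(0)$. The nonzero singular values of $\lambda T_0$ are $2g/[\pi(2n-1)]$.

We now show that $E=\lambda(T-T_0)$ is bounded uniformly in $\lambda$. Define

$$k(x,y)=\begin{cases}|x-y|^{-d/2},&|y|\le2|x|,\\ |x|\,|y|^{-d/2-1},&|y|>2|x|.\end{cases}$$

Then

$$|E(x,y)|\le C\lambda^{1/2}G(x)\,k(x,y)\le C|x|^{-d/2}k(x,y). \tag{15}$$

In the first region this follows from (12), since $|x-y|\le2|y|$ wherever $T_0$ is nonzero. In the second it follows from (12), the mean value theorem, and the convexity bound $|\partial_rG(r)|\le2G(r/2)/r$.

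The two integrals below converge, so scaling gives

$$\int d^dy\,k(x,y)|y|^{-d/2}=C,\qquad\int d^dx\,|x|^{-d}k(x,y)=C|y|^{-d/2}. \tag{16}$$

The Schur test with weight $|x|^{-d/2}$ now gives $\|E\|\le C$. All of these operators commute with parity. The singular values $t_n$ of $\lambda T$ on even functions therefore satisfy

$$\left|\,t_n-\frac{2g}{\pi(2n-1)}\right|\le C. \tag{17}$$

We also need an upper bound on the number of large singular values. Split $E=E_1+E_2$, where $E_1$ is the part of the kernel with $|x-y|<\delta|x|$. For $E_1$ both integrals in (16) acquire a factor $O(\delta^{d/2})$, so we can fix $\delta<1/2$, depending only on $d$, such that $\|E_1\|\le1/3$.

On the support of $E_2$ we have $\int d^dy\,k^2\le C$. The first inequality in (15) then gives $\|E_2\|_{\rm HS}^2\le Cg$. Each of $\lambda T_0$ and $E_2$ thus has at most $C(1+g)$ singular values above $1/3$, and the Ky Fan inequalities give

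$$\#\{n:t_n>1\}\le C(1+g). \tag{18}$$

### D. Iteration of the 4PI equations

In this subsection $g_0\le1/5$. Let two propagators lie between $0$ and $\theta G_0$, and let their inverses differ by a bounded function $\delta\sigma$. Their difference satisfies $|\delta G|\le\theta^2G_0^2\|\delta\sigma\|_\infty$. Varying each of the three lines of the sunset in momentum space gives

$$\|\delta\Sigma\|_\infty\le\lambda^2\theta^2\sup_P\int dQ\,|\delta G(Q)|B_0(P+Q)\le\theta^4g_0^2\|\delta\sigma\|_\infty. \tag{19}$$

This implies that (5) has only one solution. Two solutions obey $|\delta G|\le C|Q|^{d/2}G_0^2$ by (11), so the integral in (19) is bounded. (In 3D use Hölder's inequality with exponents $4/3$ and $4$.) Equation (19) with $\theta=1$ and $\delta\sigma=\delta\Sigma$ then forces $\delta\Sigma=0$.

To estimate $R$ we need

$$J(P)=\int dQ\,G_0(Q)B_0(P+Q)^2\le J(0)\le6b^3. \tag{20}$$

The first inequality holds because $J$ is the Fourier transform of a positive function. In 3D we have $B_0(K)=b\arctan(|K|/2)/(|K|/2)$, and $\int_0^\infty dt\,t^{-2}\arctan^2t=\pi\ln2$ gives $J(0)\le8b^3\ln2$. In 2D, with $w=\alpha(1-\alpha)\le1/4$,

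$$J(0)\le b\int dQ\,G_0B_0=b^3\int_0^1d\alpha\,\frac{\ln(1/w)}{1-w}\le\frac83b^3.$$

Now write $\mathcal G^{-1}=G^{-1}+\sigma$ and set $\theta=50/49$. Consider continuous pairs $(\Phi,\sigma)$, with the symmetries of (3) and (4), such that

$$0\le\Phi\le\tfrac12\theta^2\lambda^2B_0(K),\qquad\|\sigma\|_\infty\le1/50. \tag{21}$$

For these pairs $0<\mathcal G\le\theta G_0$, and (2) gives

$$0\le\lambda(1-1.57g_0)\le V\le\lambda. \tag{22}$$

One iteration produces $\Phi'$ from (3), and

$$\sigma'=\Sigma[\mathcal G]-\Sigma[G]+R(P)-R(0).$$

By (22), $\Phi'$ satisfies (21). By (20), $0\le R\le\frac32\theta^5g_0^3$, and so

$$\|\sigma'\|_\infty\le\theta^4g_0^2\|\sigma\|_\infty+\tfrac32\theta^5g_0^3<0.015. \tag{23}$$

The set (21) is therefore mapped into itself.

Define $\|\Phi\|=\sup2|\Phi|/[\lambda^2B_0(K)]$, so that $|\delta V|\le\frac32\lambda g_0\|\delta\Phi\|$. Varying one factor at a time in $\Phi'$ and $R$, and using (19) and (20), we find

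$$\|\delta\Phi'\|\le3\theta^2g_0\|\delta\Phi\|+2\theta^3\|\delta\sigma\|_\infty\le0.625\,\|\delta\Phi\|+2.125\,\|\delta\sigma\|_\infty,$$

$$\|\delta\sigma'\|_\infty\le3\theta^3g_0^3\|\delta\Phi\|+(\theta^4g_0^2+9\theta^6g_0^3)\|\delta\sigma\|_\infty\le0.026\,\|\delta\Phi\|+0.125\,\|\delta\sigma\|_\infty.$$

The iteration contracts the norm $\|\Phi\|+4\|\sigma\|_\infty$ by a factor of at most $0.73$, and has a unique fixed point. At this point (23) gives

$$\|\sigma\|_\infty\le1.75\,g_0^3. \tag{24}$$

## IV. Analytic Results

### A. Agreement at weak coupling

**Result 1.** *Let $g_0\le1/5$. The 2PI equations have exactly one solution. The 4PI equations have exactly one continuous solution with $0\le V\le\lambda$ and $|\mathcal G^{-1}-G^{-1}|\le1/50$. For all $P$ and $Q$,*

$$|V(P,Q)-M(P,Q)|\le5\lambda g_0^2. \tag{25}$$

*As $\lambda\to0$, uniformly in the momenta,*

$$V-M=\lambda^3\Big[\tfrac14b^2+\tfrac12B_0(P+Q)^2+\tfrac12B_0(P-Q)^2+W(P,Q)+W(P,-Q)\Big]+O(\lambda^4), \tag{26}$$

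*where $W(P,Q)=\int dK\,G_0(K)G_0(K+P+Q)B_0(K+P)$.*

*Proof.* The statements about $G$, $\mathcal G$ and $V$ were shown in section III. The vertex $M$ exists and is bounded because $\epsilon_1\ge1-g^2/2>0$.

Evaluate (2) at diagonal momenta and replace $\mathcal G$ by $G$. By (24), the resulting error $Y$ obeys $|Y|\le3\theta^3\lambda g_0\|\sigma\|_\infty\le5.6\lambda g_0^4$. We obtain

$$V=\Lambda+X+Y-\tfrac12V\cdot V,\qquad X=\frac12\sum_{t,u}\int(\lambda^2-VV)\,GG,$$

where the sum runs over the two crossed channels. Equation (22) gives $0\le X\le3.14\lambda g_0^2$ and $|\Lambda-V|\le1.57\lambda g_0$. Subtracting (6), the difference $\Delta=V-M$ satisfies

$$\Delta=X+Y+\tfrac12(\Lambda-V)\cdot V-\tfrac12\Lambda\cdot\Delta. \tag{27}$$

Since $|\Lambda|\le\lambda$, we have

$$(1-g_0/2)\sup|\Delta|\le(3.14+0.23+0.79)\lambda g_0^2,$$

which proves (25).

By (11), $G=G_0[1+O(\lambda^2)]$ uniformly. Hence $V$ equals its one-loop expression up to a uniform error $O(\lambda^3)$. Inserting this into (27), the third term gives $\lambda^3b^2/4$, and the two channels of $X$ give $\lambda^3[\frac12B_0(P\pm Q)^2+W(P,\pm Q)]$. The remaining terms are $O(\lambda^4)$. ∎

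The bracket in (26) lies between $b^2/4$ and $13b^2/4$. The order in (25) is therefore sharp, and $V>M$ at all diagonal momenta when $\lambda$ is small enough.

As $|P|\to\infty$ the bracket tends to $3b^2/4$ along $Q=\pm P$, and to $b^2/4$ along $Q=0$. This gives a quantitative account of the ridges along $Q=\pm P$ seen in Ref. [4]. It also shows that the difference does not vanish at large momentum.

### B. The tower of poles

**Result 2.** *For every solution of (5) with $\lambda\ge2$,*

$$c\ln\lambda-C\ \le\ \#\{n:\epsilon_n<0\}\ \le\ \#\{n:\epsilon_n\le0\}\ \le\ C\ln\lambda. \tag{28}$$

*For every $n\ge1$ and all sufficiently large $L$, the branch $\mathcal C_L$ contains a pole with $\epsilon_n=0$. The coupling $\lambda_n$ at any such pole satisfies*

$$e^{cn}\le\lambda_n\le e^{Cn}. \tag{29}$$

*Proof.* The bare vertex enters (7) as a positive operator of rank one. The eigenvalues therefore interlace:

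$$1-\tfrac12t_n^2\le\epsilon_n\le1-\tfrac12t_{n+1}^2.$$

By (17), $t_{n+1}>\sqrt2$ whenever $2g/[\pi(2n+1)]>\sqrt2+C$. Together with (13) this proves the lower bound in (28). The upper bound follows from (18) and (13).

Fix $n$, and take $L$ so large that (28) gives $\epsilon_n<0$ for every solution with $\lambda=L$. The function $\epsilon_n$ is continuous on the connected set $\mathcal C_L$ and equals $1$ at $\lambda=0$. It must therefore vanish somewhere on $\mathcal C_L$.

Since $t_1\le g\le g_0$, any pole has $\lambda\ge\sqrt2/b>2$. Where $\epsilon_n=0$ there are at least $n$ non-positive eigenvalues and at most $n-1$ negative ones. Equation (29) now follows from (28). ∎

The intervals between the poles are also unphysical. Let $f$ be even, and consider the operator $\int d^dx\,d^dy\,f(x-y)\varphi(x)\varphi(y)$. By (8), its variance per unit volume, calculated with the vertex $M$, is $2\langle Gf|H^{-1}|Gf\rangle$. Whenever $\epsilon_1<0$ and $M$ exists, some of these variances are negative.

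### C. The vertices at zero momentum

We now locate the first pole and show that it appears in the zero momentum vertex, which is the quantity plotted against the coupling in Ref. [4].

**Result 3.**

*(a) Any solution of (5) with $\epsilon_1=0$ has*

$$\sqrt2\le g\le\frac{3+\sqrt{33}}2<4.38,\qquad\frac{\sqrt2}{b}\le\lambda<1000.$$

*Every solution with $\lambda\ge1000$ has $\epsilon_1<0$.*

*(b) On the branch $\mathcal C_{1000}$, the vertex $M(0,0)$ is unbounded both above and below.*

*(c) At any coupling, every real solution of (2) and (3) has $V(0,0)\le\lambda$.*

*Proof of (a).* The lower bounds follow from $t_1\le g\le g_0$. For the upper bounds we use $G$ as a trial function in (7).

Let $h(x)=\int d^dy\,G(y)G(x-y)$, so that $(TG)(x)=G(x)h(x)$. In the integral for $h$, keep only $|y|>|x|$ and average over the direction of $x$. By subharmonicity the average of $G(x-y)$ is at least $G(y)$. Hence $h\ge\tau$, with $\tau$ defined in (14), and

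$$\|TG\|^2\ge\int_0^{B(0)}d\tau\,\tau^2=\frac{B(0)^3}{3}.$$

This gives

$$\epsilon_1\le\frac{\langle G|H|G\rangle}{B(0)}\le1+\frac g2-\frac{g^2}6, \tag{30}$$

which is negative for $g>(3+\sqrt{33})/2$.

Suppose next that $g\le4.38$. Equation (11) gives $\Sigma(P)\le a|P|^{d/2}$, with $a=0.204\sqrt\lambda$ in 2D and $a=0.09\sqrt\lambda$ in 3D. Using $|P|^{d/2}\le1-d/4+dP^2/4$ in (5), we obtain

$$g\ge\lambda b\,\big[1+(1-d/4)a\big]^{d/2-2}\big[1+da/4\big]^{-d/2}.$$

The right side increases with $\lambda$. At $\lambda=1000$ it exceeds $4.45$ in 2D and $5.4$ in 3D, which contradicts $g\le4.38$. Therefore $\lambda\ge1000$ implies $g>4.38$, and (30) gives $\epsilon_1<0$.

*Proof of (b).* Consider a solution with $\epsilon_1=0$. We first show that the zero mode is unique and does not vanish at zero momentum. Define

$$H_0=1+\frac\lambda2|G\rangle\langle G|,\qquad A=\frac{\lambda^2}2\,TH_0^{-1}T^\dagger .$$

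By the Birman-Schwinger principle, $\epsilon_1=0$ means that the largest eigenvalue of $A$ is $1$. The zero modes of $H$ are then $e=H_0^{-1}T^\dagger u$ with $Au=u$. On even functions the kernel of $A$ is

$$A(x,y)=\frac{\lambda^2}2G(x)\left[\frac{h(x-y)+h(x+y)}2-\frac{h(x)h(y)}{B(0)+2/\lambda}\right]G(y). \tag{31}$$

The function $G(P)^2$ is completely monotone in $P^2$. Hence $h(x)=\int\eta(dt)\,e^{-x^2/t}$ for a positive measure $\eta$ of mass $B(0)$. It follows that

$$\frac{h(x-y)+h(x+y)}2=\int\eta(dt)\,e^{-x^2/t}e^{-y^2/t}\cosh\frac{2x\cdot y}t\ \ge\ \frac{h(x)h(y)}{B(0)}.$$

In the last step we used $\cosh\ge1$ and Chebyshev's inequality for two increasing functions of $t$.

The kernel (31) is thus strictly positive. By the Perron-Frobenius theorem [14], the largest eigenvalue of a compact self-adjoint operator with such a kernel is simple and has a positive eigenfunction $u$. Therefore $\epsilon_2>0$. Since $h\le B(0)$ and $G(P=0)=1$, we also have

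$$e(P=0)=\int d^dx\,G(x)u(x)\left[1-\frac{h(x)}{B(0)+2/\lambda}\right]>0. \tag{32}$$

Equation (6) gives

$$M(0,0)=\Lambda(0,0)-\tfrac12\langle v|H^{-1}|v\rangle,\qquad v(K)=G(K)\Lambda(K,0).$$

Both $H$ and $v$ depend continuously on the solution. Normalize $e$, and use (9) to obtain $\langle v|e\rangle=-2e(0)$. Along any sequence of solutions with $\epsilon_1\ne0$ that approaches the pole,

$$M(0,0)=-\frac{2e(0)^2+o(1)}{\epsilon_1}. \tag{33}$$

By (a) and connectedness, $\epsilon_1$ takes all sufficiently small values of both signs on $\mathcal C_{1000}$. By compactness there are convergent sequences in $\mathcal C_{1000}$ along which $\epsilon_1\to0^+$ and $\epsilon_1\to0^-$. Equations (32) and (33) then give $M(0,0)\to-\infty$ and $M(0,0)\to+\infty$, respectively.

*Proof of (c).* At zero momentum the three channels in (2) are equal, and

$$V(0,0)=\lambda-\frac32\int dQ\,V(0,Q)^2\,\mathcal G(Q)^2\le\lambda.\qquad∎$$

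Parts (b) and (c) show that there are points of $\mathcal C_{1000}$ at which $M(0,0)$ exceeds $V(0,0)$ by an arbitrarily large amount, for every real 4PI solution at the same coupling. The argument needs no information about the 4PI propagator.

## V. Summary and Outlook

We have compared the 2PI and 4PI vertices of Ref. [4] in the continuum and at infinite volume. At weak coupling their agreement holds for all diagonal momenta, with the error bound (25). The range of this bound includes $\lambda=5$ in 3D, and extends to $\lambda=2.5$ in 2D.

The agreement does not continue to strong coupling, even at zero momentum. The BS vertex has no pole for $\lambda<17.7$ in 2D or $\lambda<35.5$ in 3D, which is well beyond the couplings compared in Ref. [4]. It then diverges before the dressed coupling reaches $4.38$, and it has infinitely many further poles. Dominance of diagonal momenta is therefore not enough to justify the 3-loop 2PI vertex. A regular solution for the propagator is not enough either, since one exists at every coupling.

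Several questions remain open. We have not proved that the 4PI equations have a solution for $g_0>1/5$, or that the 2PI propagator is unique at large coupling. Results 2 and 3 do not require either property. We have made no attempt to optimize the bound $\lambda<1000$. We expect, but have not shown, that $\lambda_{n+1}/\lambda_n$ tends to a limit fixed by the complex dimension of Ref. [9], as in the Efimov effect [15].
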